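\documentclass[12pt]{amsart}
\usepackage{amssymb,times}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{S^{2}\times S^{2}}
\newcommand{\St}{S^{2}\mathbin{\tilde{\times}}S^{2}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Dissolving small symplectic four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd $l\geq 3$ there are infinitely many symplectic four-manifolds which are homeomorphic to the connected sum of $l$ copies of $\Sp$ and become standard after a single stabilization. The analogous statement holds for every homeomorphism type of simply connected spin symplectic four-manifolds of nonpositive signature, except possibly for $\Sp$ itself.

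As an application we find spin four-manifolds with $b_2=6$ and finite fundamental group which carry no metric of positive scalar curvature, while their universal coverings do. The groups that occur include non-cyclic groups of odd order.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Wall~\cite{W}, homeomorphic simply connected smooth four-manifolds become diffeomorphic once enough copies of $\Sp$ are added to both. One says that a manifold \emph{dissolves} if it is diffeomorphic to a connected sum of copies of $\Sp$, $\C P^2$ and $K3$, with either orientation. It is an open question whether every closed simply connected four-manifold dissolves after one stabilization. The answer is yes for elliptic surfaces, see~\cite{Ma,Go}.

Hanke, Kotschick and Wehrheim~\cite{HKW} showed that, for infinitely many $l$, there are infinitely many symplectic manifolds homeomorphic to $l(\Sp)$ which dissolve after one stabilization. Their geography theorem extends this to all sufficiently large odd $l$, and \c{S}uvaina~\cite{Su} has results of the same asymptotic kind in the non-spin case. The examples of~\cite{HKW} come from a construction of J.~Park~\cite{P}. They dissolve because the first stabilization releases so many further copies of $\Sp$ that Wall's theorem can be applied to the building blocks. This requires large manifolds, and gives no explicit value of $l$.

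Much smaller exotic symplectic manifolds of signature zero have been found since. Baykur and Hamada~\cite{BH} reached all odd $l\geq 11$, and Baykur~\cite{B} recently reached all odd $l\geq 3$; see~\cite{APY} for another construction with $l\geq 5$. To our knowledge, none of these small manifolds has been shown to dissolve after one stabilization. The results of~\cite{Ak,Au,BS,B2} show that manifolds related by knot surgery agree after one stabilization, but not that the common stabilization is standard.

In Section~\ref{s:dissolve} we prove that the theorem of Hanke, Kotschick and Wehrheim holds for \emph{every} odd $l\geq 3$, and that so does its non-spin analogue for minimal symplectic manifolds. We then fill the whole spin geography of nonpositive signature, apart from the point occupied by $\Sp$. The main step is to dissolve Baykur's smallest manifolds. Wall's theorem plays no role. Instead, we realize the stabilization as surgery on a carefully chosen circle, which breaks the manifold into circle bundles over three-manifolds, modified by surgeries on further circles. Even values of $l$ cannot occur for symplectic manifolds. The case $l=1$ is not settled here: it contains the open problem of finding an exotic symplectic $\Sp$.

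In Section~\ref{s:pos} we apply this to the following statement.
\begin{conj}[Rosenberg~\cite{Ro}]\label{conj}
A closed connected manifold with finite fundamental group of odd order has a metric of positive scalar curvature whenever its universal covering has one.
\end{conj}
It was disproved in dimension four in~\cite{HKW}, following an example of LeBrun~\cite{LB} with fundamental group of order two. The groups in~\cite{HKW}, and in the later examples of Torres~\cite{To} and \c{S}uvaina~\cite{Su}, act freely on $S^3$, so those of odd order are cyclic. We obtain spin counterexamples with $b_2=6$, and we allow non-cyclic groups such as $\Z/3\times\Z/3$ and the non-abelian group of order $21$. We do not reach all finite groups.

\section{Dissolving small spin four-manifolds}\label{s:dissolve}

All manifolds are smooth and oriented, and $\St$ is the nontrivial $S^2$-bundle over $S^2$. We write $M+\gamma$ for the result of surgery on a framed circle $\gamma$ in a four-manifold $M$. The following facts are standard, compare~\cite[Section~5.2]{GS}.
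\begin{itemize}
\item[(S1)] Homotopic circles are isotopic, and each circle has two framings. Thus in $M+\gamma_1+\dots+\gamma_k$ we may replace $\gamma_k$ by any circle homotopic to it in $M+\gamma_1+\dots+\gamma_{k-1}$, suitably framed.
\item[(S2)] A spin structure on $M$ extends over the trace of the surgery for exactly one framing, the \emph{spin framing}. The replacements in (S1) respect spin framings. If $\gamma$ is null-homotopic, the spin framing gives $M\#(\Sp)$ and the other one gives $M\#(\St)$.
\item[(S3)] If $M$ has a simply connected non-spin connected summand, then $M+\gamma$ does not depend on the framing, since sweeping $\gamma$ across an immersed sphere of odd selfintersection exchanges the two framings. In particular, $M\#(\Sp)\cong M\#(\St)$.
\end{itemize}

For a simple closed curve $\delta$ on a spin surface, put $\eps(\delta)=1$ if the induced spin structure on $\delta$ bounds, and $\eps(\delta)=0$ otherwise. The values on a standard system of curves can be prescribed freely and determine the spin structure. On a torus, $\eps$ is given on essential curves by a homomorphism $H_1\to\Z/2$, which measures the difference from the translation invariant spin structure. A pair of pants has an even number of boundary curves with $\eps=0$. A surface with trivialized normal bundle in a spin four-manifold inherits a spin structure, and the induced framing of $\delta$ is the spin framing if and only if $\eps(\delta)=1$.

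Let $T\subset M$ be a torus with trivialized normal bundle and meridian $\mu$, and let $\gamma\subset T$ be an essential simple closed curve, with the induced framing. We denote by $M_\gamma$ the manifold obtained by regluing $T\times D^2$ so that the push-off of $\gamma$ bounds a normal disk. The next lemma goes back to Iwase~\cite{Iw} and Baykur--Sunukjian~\cite{BS}.

\begin{lem}\label{l:trade}
The manifold $M+\gamma$ contains a sphere $R$ with trivial normal bundle which agrees with $T$ away from $\gamma$, and surgery on $R$ gives $M_\gamma$. For a suitable framing of $\mu$ we have $M+\gamma\cong M_\gamma+\mu$, by a diffeomorphism which is the identity away from $T$. If $M$ is spin and $\eps(\gamma)=1$, then $M_\gamma$ inherits a spin structure and both framings are spin framings.
\end{lem}
\begin{proof}
Attach $S^1\times D^2\times D^2$ to $M\times[0,1]$ along $S^1\times\partial D^2\times D^2=T\times D^2$, with $\partial D^2$ corresponding to $\gamma$. This is a cobordism from $M$ to $M_\gamma$. Cutting the first factor into two intervals decomposes it into a $2$-handle attached along $\gamma$ and a $3$-handle attached along a sphere $R$ as in the statement. Upside down, the $3$-handle is a $2$-handle attached along $\mu$. The middle level is therefore both $M+\gamma$ and $M_\gamma+\mu$. A spin structure which extends over the $2$-handle extends over the whole cobordism.
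\end{proof}

A \emph{$\pm1$ surgery} on $T$ in the direction $\lambda\subset T$ is the regluing which kills $\mu\lambda^{\pm1}$. It gives $M_\lambda$ for another trivialization of the normal bundle, so Lemma~\ref{l:trade} applies to it. As $\eps(\mu)=1$, a spin structure on $M$ extends over the reglued piece if and only if $\eps(\lambda)=0$. For a Lagrangian torus with its Lagrangian framing this is a Luttinger surgery, which preserves the existence of a symplectic structure~\cite{ADK}.

Part (a) of the following proposition is due to Mandelbaum~\cite{Ma} and Gompf~\cite{Go}. Part (b) is the variant that we need for small manifolds.

\begin{prop}\label{p:split}
Let $M$ be a sum of $M_1$ and $M_2$ along surfaces $\Sigma_1$ and $\Sigma_2$ of genus $g$ with opposite selfintersections. Let $\Sigma_i^\circ$ be the complements of corresponding disks, let $s_1,\dots,s_{2g}$ be standard generators of $\pi_1(\Sigma_1^\circ)$, and let $s_j'$ be their images in $\Sigma_2^\circ$.
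\begin{itemize}
\item[(a)] If $\mu$ is a meridian of $\Sigma_1$, framed by its normal disk, then
$$M+\mu\cong (M_1\#M_2)+s_1^{-1}s_1'+\dots+s_{2g}^{-1}s_{2g}'\ .$$
\item[(b)] Let $T\subset M_1$ be a torus with trivialized normal bundle which meets $\Sigma_1$ transversely and only in the center of the disk. If $\gamma\subset T$ is an essential curve missing this point, then
$$M+\gamma\cong ((M_1)_\gamma\#M_2)+s_1^{-1}s_1'+\dots+s_{2g}^{-1}s_{2g}'\ .$$
\end{itemize}
Here the circles on the right carry suitable framings. If $M$ is spin and the framing on the left is the spin framing, then the two summands inherit spin structures, and all framings on the right are spin framings.
\end{prop}
\begin{proof}
Let $M_1^+$ be $M_1+\mu$ in case (a) and $M_1+\gamma$ in case (b). It contains a sphere $R$ with trivial normal bundle meeting $\Sigma_1$ transversely once. In (a) this is the closed-up normal disk, and in (b) it comes from Lemma~\ref{l:trade}. Surgery on $R$ gives a manifold $M_1^-$, equal to $M_1$ and $(M_1)_\gamma$ respectively.

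Choose plumbed tubular neighbourhoods $\nu\Sigma_1$ and $\nu R$, and let $U$ be the complement of their union in $M_1^+$. Then $U=M_1^-\setminus H_1$, where $H_1$ is the union of $\Sigma_1^\circ\times D^2$ and the copy of $D^3\times S^1$ that replaced $\nu R$. The latter is merely a collar attached along $\partial\Sigma_1^\circ\times D^2$, so $H_1\cong\Sigma_1^\circ\times D^2\cong\natural^{2g}(S^1\times D^3)$.

The piece $\nu R\setminus\nu\Sigma_1$ is a $2$-handle which fills in the normal circle bundle over the disk. Adding it to $M_2\setminus\nu\Sigma_2$ gives $M_2\setminus H_2$, with $H_2=\Sigma_2^\circ\times D^2$. So the left-hand side is the union of $M_1^-\setminus H_1$ and $M_2\setminus H_2$. The gluing map extends to a diffeomorphism $H_1\to H_2$ by~\cite{LP}, and this takes $s_j$ to $s_j'$. Attaching $H_1\times[0,1]$ along $H_1$ and $H_2$ therefore gives a cobordism from $M_1^-\sqcup M_2$ to the left-hand side. It consists of one $1$-handle and of $2$-handles attached along the circles $s_j^{-1}s_j'$.

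The claim about spin structures holds because every spin structure on $\partial H_i$ extends uniquely over $H_i$.
\end{proof}

We can now state the main result.

\begin{thm}\label{t:main}
Let $l\geq 3$ be odd.
\begin{enumerate}
\item There are infinitely many pairwise non-diffeomorphic symplectic manifolds $X_i$ homeomorphic to $l(\Sp)$ such that
$$X_i\#(\Sp)\cong(l+1)(\Sp)\ .$$
\item There are infinitely many pairwise non-diffeomorphic minimal symplectic manifolds $X_i'$ homeomorphic to $l\,\C P^2\#l\,\overline{\C P^2}$ such that
$$X_i'\#(\Sp)\cong(l+1)\,\C P^2\#(l+1)\,\overline{\C P^2}\ .$$
\end{enumerate}
\end{thm}

The proof begins with Baykur's construction~\cite{B}, which we recall. Let $P=P_1\cup P_2$ be a surface of genus two, written as a union of two one-holed flat tori, and let $x_i,y_i\subset P_i$ be horizontal and vertical circles. Let $Q=Q_1\cup Q_2$ be a second copy of $P$, with corresponding circles $p_i,q_i$. (In~\cite{B} these are $a_i,b_i,c_i,d_i$.) In $T^4=T^2\times T^2$ let $u,v$ be horizontal and vertical circles in the first factor, and $w,z$ those in the second. In the following table each symbol stands for a suitable parallel copy of the circle it names, and all tori have the product framing.
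$$
\begin{array}{c|c|c|c}
\text{in} & \text{torus} & \text{direction} & \text{dual torus}\\ \hline
P\times Q & x_1\times p_2 & p_2 & y_1\times q_2\\
 & x_1\times q_2 & q_2 & y_1\times p_2\\
 & x_1\times p_1 & x_1 & y_1\times q_1\\
 & x_2\times p_1 & p_1 & y_2\times q_1\\
 & x_2\times q_1 & q_1 & y_2\times p_1\\
 & x_2\times p_2 & x_2 & y_2\times q_2\\ \hline
T^4 & v\times w & v & u\times z\\
 & v\times z & z & u\times w\\ \hline
P\times Q & T=y_1\times p_1 & \text{none} & x_1\times q_1
\end{array}
$$
The nine tori in the second column have pairwise disjoint first factors, except that $T$ is separated from the others by its second factor where necessary. In particular they are disjoint. Each dual torus meets the torus in its row transversely once, and misses the other eight. Performing $\pm1$ surgeries on the first eight tori in the given directions turns $P\times Q$ into a manifold $A$, and $T^4$ into a manifold $B$. The signs will not matter to us. The torus $T$ is not used in the construction.

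The diagonal $\Delta\subset P\times Q$ has selfintersection $-2$, and smoothing the two coordinate tori in $T^4$ gives a genus two surface $\Sigma$ of selfintersection $2$. Both miss the eight surgery tori and their duals, while $T$ meets $\Delta$ transversely once. Let $\alpha_i,\beta_i\subset\Delta$ be the curves lying over $x_i,y_i$. Baykur's manifold $X$ is the symplectic sum of $A$ and $B$ along $\Delta$ and $\Sigma$, where $\alpha_1,\beta_1,\alpha_2,\beta_2$ are identified with $u,v,w,z$. To specify the gluing, lift these curves to the normal circle bundles by displacements that are constant in the flat coordinates. If $t$ is the fiber, then
\begin{equation}\label{glue}
\tilde u=\tilde\alpha_1+t\ ,\quad \tilde v=\tilde\beta_1-t\ ,\quad \tilde w=\tilde\alpha_2\ ,\quad \tilde z=\tilde\beta_2-t\ .
\end{equation}

\begin{thm}[Baykur~\cite{B}, Sections 2--4]\label{t:baykur}
For suitable signs of the surgeries, $X$ is simply connected and spin. One further $+1$ Luttinger surgery turns $X$ into a simply connected non-spin manifold $X'$. Both are minimal symplectic manifolds with $b_2^+=b_2^-=3$, and each contains a symplectic torus of selfintersection zero with simply connected complement.
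\end{thm}

We need to know the spin structure of $X$ explicitly.

\begin{lem}\label{l:spin}
Away from the surgery tori and from $\Delta$ and $\Sigma$, the spin structure of $X$ is the restriction of product spin structures on $P\times Q$ and $T^2\times T^2$. These have $\eps(y_1)=\eps(y_2)=\eps(u)=1$, and $\eps=0$ on the other nine circles.
\end{lem}
\begin{proof}
Each removed surface has a dual torus missing the others; for $\Delta$ take $T$, and for $\Sigma$ take $T^2\times\{pt\}$. So removing them does not change $H_1$, and the spin structure extends over $P\times Q$ and $T^4$. Every spin structure on a product of surfaces is a product. The eight surgery directions $x_i,p_i,q_i,v,z$ have $\eps=0$, since the spin structure extends over the surgeries.

Consider the torus in the gluing hypersurface spanned by $\tilde\beta_1$ and $t$. On it $\eps(t)=1$. The curve $\tilde\beta_1$ is a straight circle in the flat manifold $P_1\times Q_1$, in the class $y_1+q_1$ and with translation invariant framing. Hence $\eps(\tilde\beta_1)=\eps(y_1)+\eps(q_1)=\eps(y_1)$. Likewise $\eps(\tilde v)=\eps(v)=0$, and~\eqref{glue} gives $\eps(y_1)=1$. In the same way the other three equations give $\eps(u)=1$, $\eps(w)=0$ and $\eps(y_2)=1$.
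\end{proof}

Our fundamental group calculations follow the pattern of~\cite{BK,FPS}, but involve only conjugacy classes. A \emph{coordinate loop} is a loop $\delta\times\{pt\}$ or $\{pt\}\times\delta$, where $\delta$ is a copy of one of the twelve circles and the point lies on no factor of the nine tori. Its free homotopy class in the complement of the nine tori depends only on which circle is used, and we denote it by the same letter. Indeed, the whole slice through the point lies in the complement, so we may take $\delta$ to be a generic copy. When we then move the point, we only have to avoid the other factors of those tori which have a factor crossing $\delta$. By the table these are copies of distinct standard circles, and their union does not separate.

The meridian of a torus bounds the punctured dual torus, so it is conjugate to a commutator of two coordinate loops. This gives the following rule in any quotient of the fundamental group of the surgered manifold.
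\begin{itemize}
\item[$(*)$] If one of the two factors of a dual torus is trivial, then the meridian of the torus in the same row is trivial, and so is the surgery direction, if there is one.
\end{itemize}

\begin{lem}\label{l:group}
Let $\Gamma$ be a quotient of $\pi_1(A\setminus T)$.
\begin{itemize}
\item[(a)] If $y_1=1$ in $\Gamma$, then $x_1=\alpha_2=1$, and $\beta_2$ is conjugate to $y_2$. If also $y_2=1$, then $\Gamma$ is trivial.
\item[(b)] If $p_1=1$ in $\Gamma$, then $\alpha_1=1$, and $\beta_1$ is conjugate to $y_1$.
\item[(c)] In a quotient of $\pi_1(B)$, each of the relations $u=1$ and $w=1$ implies $v=z=1$. Together they make the quotient trivial.
\end{itemize}
\end{lem}
\begin{proof}
If $y_1=1$, then $(*)$ for the first three rows gives $p_2=q_2=x_1=1$. Next, the sixth row gives $x_2=1$, and the last row kills the meridian of $T$. The only torus in $P_2\times Q_2$ is that of the sixth row, whose meridian is trivial. So we may compute $\alpha_2$ and $\beta_2$ in $\pi_1(P_2)\times\pi_1(Q_2)$, where they are conjugate to $(x_2,p_2)$ and $(y_2,q_2)$. If also $y_2=1$, the fourth and fifth rows give $p_1=q_1=1$. All meridians are then trivial, so $\Gamma$ is a quotient of $\pi_1(P\times Q)$ in which all generators die.

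If $p_1=1$, the fifth row gives $q_1=1$. The third and the last row then give $x_1=1$ and kill the meridians of both tori in $P_1\times Q_1$. Now (b) follows as before.

In (c), $u=1$ gives $v=z=1$ directly, and $w=1$ gives first $z=1$ and then $v=1$. In both cases the two meridians die.
\end{proof}

The next lemma recognizes the pieces that we shall end up with. Let $F$ be a closed surface with a standard system of curves $\delta_1,\dots,\delta_{2g}$, and let $x,y$ be the circle factors of $T^2$. Let $V$ be obtained from $T^2\times F$ by $\pm1$ surgeries on some of the tori $x\times\{\theta_j\}\times\delta_j$, with distinct points $\theta_j\in y$, each in the direction $x$ or in the direction $\delta_j$. Choose $f\in F$ off the curves, and form $V_y$ using the torus $T^2\times\{f\}$ with its product framing.

\begin{lem}\label{l:bundle}
Let $N$ be a simply connected manifold obtained from $V_y$ by surgery on circles, with any framings. Suppose that these circles include a coordinate loop $\delta_j$ for each $j$ such that $\delta_j$ is not a surgery direction. Then $N$ is a connected sum of $S^2$-bundles over $S^2$.
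\end{lem}
\begin{proof}
Regard $T^2\times F$ as a circle bundle with fiber $x$ over $y\times F$. In each regluing, $x$ and the curve that is killed are part of a basis of $H_1(T^3)$, so the free circle action extends. Thus $V_y$ is a principal circle bundle, and we determine its base. The regluing of $T^2\times\{f\}$ turns $y\times F$ into $\partial(D^2\times F^\circ)$, where $F^\circ$ is $F$ minus a disk around $f$. A surgery in the direction $x$ does not change the base. A surgery in the direction $\delta_j$ changes it by an integral Dehn surgery on $\delta_j$.

Place the remaining loops $\delta_j$ over further distinct points of $y$. Each lies on a torus $x\times\delta_j$, and both of its framings are induced by integral framings of $\delta_j$ in the base. By Lemma~\ref{l:trade} we may trade the surgery on this loop for an integral Dehn surgery in the base, together with surgery on another circle. Hence $N$ is obtained by surgery on circles from a principal circle bundle over $\partial W$, where $W$ is $D^2\times F^\circ$ with one $2$-handle attached along each of $\delta_1,\dots,\delta_{2g}$. These handles cancel the $2g$ one-handles of $D^2\times F^\circ$. So $W=D^4$, and the bundle is $S^1\times S^3$.

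The circles generate $\pi_1(S^1\times S^3)$. By (S1) and the Euclidean algorithm we may assume that one of them is $S^1\times\{pt\}$ and the others are null-homotopic. Surgery on the first gives $S^4$ for either framing, and each of the others adds an $S^2$-bundle over $S^2$.
\end{proof}

\begin{lem}\label{l:AB}
If $y_1$, $y_2$ and $u$ have their product framings, and $w$ has either framing, then
$$A+y_1+y_2\cong 3(\Sp)\ ,\qquad B+u+w\cong\Sp\ .$$
\end{lem}
\begin{proof}
Both manifolds are simply connected by Lemma~\ref{l:group}. They are spin, because the values of $\eps$ on $y_1,y_2,u,w$ can be chosen freely while keeping $\eps=0$ on the surgery directions. Their Euler characteristics are $8$ and $4$. So it is enough to show that they are connected sums of $S^2$-bundles.

The manifold $B$ is of the form $V$ above, with $x=v$, $y=u$ and $F$ the second torus. By Lemma~\ref{l:trade}, $B+u+w\cong V_y+\mu+w$, and Lemma~\ref{l:bundle} applies.

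Close up $P_i$ to a torus, and let $V^i$ be obtained from $T^2\times Q$ by the three surgeries that involve $x_i$. It is of the form $V$, with $x=x_i$, $y=y_i$ and $F=Q$; we take $f$ on the circle $Q_1\cap Q_2$. The manifold $A$ is the sum of $V^1$ and $V^2$ along a fiber $\{pt\}\times Q$, which meets the torus $T^2\times\{f\}\subset V^1$ once. By Proposition~\ref{p:split}(b), $A+y_1+y_2$ is obtained from $V^1_{y_1}\#(V^2+y_2)$ by surgery on four circles, which identify the loops $p_1,q_1,p_2,q_2$ in the two summands. The rule $(*)$ holds in both summands, with the same proof. It gives $p_2=q_2=1$ in the first and $p_1=q_1=1$ in the second. By (S1) and Lemma~\ref{l:trade},
$$
A+y_1+y_2\cong(V^1_{y_1}+p_1+q_1)\,\#\,(V^2_{y_2}+\mu+p_2+q_2)\ .
$$
Lemma~\ref{l:bundle} applies to both summands.
\end{proof}

\begin{prop}\label{p:X}
Baykur's manifolds satisfy
$$X\#(\Sp)\cong 4(\Sp)\ ,\qquad X'\#(\Sp)\cong 4\,\C P^2\#4\,\overline{\C P^2}\ .$$
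\end{prop}
\begin{proof}
Let $\gamma$ be one of the curves $y_1$, $p_1$ on the torus $T$, with its product framing. Since $X$ is simply connected, Lemma~\ref{l:spin} and (S2) give
$$
X+y_1\cong X\#(\Sp)\ ,\qquad X+p_1\cong X\#(\St)\ .
$$
As $T$ meets $\Delta$ once, Proposition~\ref{p:split}(b) gives
\begin{equation}\label{four}
X+\gamma\cong(A_\gamma\#B)+\alpha_1^{-1}u+\beta_1^{-1}v+\alpha_2^{-1}w+\beta_2^{-1}z\ .
\end{equation}
We simplify the four circles one after the other, using (S1) and Lemma~\ref{l:group}.

First let $\gamma=y_1$. Then all framings are spin framings for the structures of Lemma~\ref{l:spin}. In $\pi_1(A_{y_1})$ we have $\alpha_2=1$, so the third circle may be replaced by $w$. Surgery on it kills $v$ and $z$, so the fourth circle may be replaced by $\beta_2$, and hence by $y_2$. Now $A_{y_1}+y_2$ is simply connected. The first circle therefore becomes $u$, and the second becomes null-homotopic. We may replace this null-homotopic circle by the meridian $\mu$ of $T$. By Lemma~\ref{l:trade},
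\begin{align*}
X\#(\Sp)&\cong(A_{y_1}+y_2+\mu)\,\#\,(B+u+w)\\
&\cong(A+y_1+y_2)\,\#\,(B+u+w)\ .
\end{align*}
By Lemma~\ref{l:spin} the spin framings of $y_1$, $y_2$ and $u$ are the product framings. The first claim now follows from Lemma~\ref{l:AB}.

Next let $\gamma=p_1$. In $\pi_1(A_{p_1})$ we have $\alpha_1=1$, so the first circle in~\eqref{four} becomes $u$. This kills $v$ and $z$. The second circle becomes $y_1$, then the fourth becomes $y_2$, and finally the third becomes $w$. Thus, for some framings,
$$
X\#(\St)\cong(A_{p_1}+y_1+y_2)\,\#\,(B+u+w)\ .
$$
The second summand is spin for all framings, since $\eps(u)$ and $\eps(w)$ can be chosen freely. So the first summand, which is simply connected, is not spin. By (S3) we may assume that $u$ has the product framing, and then the second summand is $\Sp$. By (S3) and Lemma~\ref{l:trade} we obtain
$$
X\#(\St)\cong A_{p_1}+y_1+y_2+\mu\cong A+y_1+y_2+p_1\ .
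$$
This manifold is not spin, and $A+y_1+y_2$ is simply connected, so it is diffeomorphic to $(A+y_1+y_2)\#(\St)$. Using (S3) once more, we may assume that $y_1$ and $y_2$ have the product framings. Lemma~\ref{l:AB} then gives
$$X\#(\St)\cong 3(\Sp)\#(\St)\cong 4\,\C P^2\#4\,\overline{\C P^2}\ .$$

Finally, apply Lemma~\ref{l:trade} to the Luttinger surgery which produces $X'$. It shows that some surgery on a circle in $X$ agrees with some surgery on a circle in $X'$. The latter gives $X'\#(\Sp)$ by (S3). As this is not spin, the former gives $X\#(\St)$.
\end{proof}

To pass from $l$ to $l+2$ we use a building block made from $A$. Its last surgery is chosen so that it is compatible with $\eps(y_2)=1$.

\begin{lem}\label{l:Y}
There is a closed spin symplectic manifold $Y$, with Euler characteristic $4$ and signature $0$, in which $T=y_1\times p_1$ is a symplectic torus with the following properties.
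\begin{itemize}
\item[(a)] Its meridian is null-homologous in $Y\setminus T$, and $\pi_1(Y\setminus T)$ is normally generated by the product push-off of $y_1$.
\item[(b)] With spin framings, $Y+y_1+p_1\cong 3(\Sp)$.
\end{itemize}
\end{lem}
\begin{proof}
Let $h\subset P$ be a band sum of new copies of $x_1$ and $y_2$, chosen to miss the copies of $x_1$ in the table and to cross each copy of $x_2$ once. Let $\Lambda=h\times p_2$, using a new copy of $p_2$ very close to the one in the first row. This Lagrangian torus misses $T$ and the six surgery tori. It has the dual torus $x_2\times q_2$, which also misses all of them. Let $Y$ be the result of a $+1$ Luttinger surgery on $\Lambda\subset A$ in the direction $h$.

Give $P\times Q$ the spin structure of Lemma~\ref{l:spin}. The curves $x_1$, $y_2$ and $h$ bound a pair of pants, so $\eps(h)=0$, and $Y$ inherits a spin structure. The torus $T$ is Lagrangian in $Y$, and its dual $x_1\times q_1$ survives. So its meridian is null-homologous in the complement, and $T$ becomes symplectic after a perturbation of the form~\cite[Lemma~1.6]{Go1}.

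Now set $y_1=1$ in $\pi_1(Y\setminus T)$. The loops $y_1\times\{pt\}$, with the point outside the thin annulus between the two nearby copies of $p_2$, are still all homotopic. So are the loops $\{pt\}\times q_2$, since $x_1\cup x_2\cup h$ does not separate $P$. The dual torus $y_1\times p_2$ of the second row misses $\Lambda$, and so $q_2=1$ by $(*)$. The dual of $\Lambda$ then shows that the meridian $\mu_\Lambda$ and the loop $h$ are trivial. Our group is therefore a quotient of $\pi_1(A\setminus T)$ in which $y_1=h=1$. By Lemma~\ref{l:group}(a), $x_1=1$, so $h$ is conjugate to $y_2^{\pm1}$, and the group is trivial. This proves (a).

In particular $Y+y_1$ is simply connected. By (S1) and Lemma~\ref{l:trade}, with spin framings throughout,
$$
Y+y_1+p_1\cong Y+y_1+\mu_\Lambda\cong A+y_1+h\cong A+y_1+y_2\ ,
$$
and (b) follows from Lemma~\ref{l:AB}.
\end{proof}

Call a closed simply connected minimal symplectic four-manifold $Z$ \emph{admissible} if $b_2^+(Z)>1$ and $Z$ contains a symplectic torus $T_Z$ of selfintersection zero with simply connected complement. For a four-manifold with $b_2^+>1$, let $\rho$ be the largest divisibility, modulo torsion, of a nonzero difference of two Seiberg--Witten basic classes, or zero if there is none. This is a diffeomorphism invariant. The stabilization statement in part (b) below is known~\cite{Ak,Au,B2}; we include it since the same proof gives both parts.

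\begin{prop}\label{p:sum}
Let $Z$ be admissible.
\begin{itemize}
\item[(a)] There is an admissible symplectic sum $Z_Y$ of $Z$ and $Y$, which is spin if and only if $Z$ is, with $Z_Y\#(\Sp)\cong Z\#3(\Sp)$.
\item[(b)] There are minimal symplectic manifolds $Z_i$ homeomorphic to $Z$, with $\rho(Z_i)\to\infty$ and $Z_i\#(\Sp)\cong Z\#(\Sp)$.
\end{itemize}
\end{prop}
\begin{proof}
Let $K$ be a nontrivial fibered knot with meridian $m$, and let $S^3_0(K)$ be its zero surgery. Let $(W,T_W)$ be either $(Y,T)$ or $(S^1\times S^3_0(K),S^1\times m)$. In the second case $W$ is symplectic and $T_W$ is a symplectic torus, whose meridian is null-homologous in the complement. We then choose a spin structure with $\eps(m)=1$ for the zero framing of $m$.

Let $W^+$ be the result of surgery on the two factors of $T_W$, with spin framings. For $W=Y$ we have $W^+\cong3(\Sp)$ by Lemma~\ref{l:Y}. In the second case, zero surgery on $m$ turns $S^3_0(K)$ into $S^3$. By Lemma~\ref{l:trade}, $W^+$ is then a simply connected spin manifold obtained from $S^1\times S^3$ by surgery on two circles. As at the end of the proof of Lemma~\ref{l:bundle}, it is $\Sp$.

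Form a symplectic sum $Z_W$ along $T_Z$ and $T_W$. It is simply connected by van Kampen's theorem, and minimal by Usher's theorem~\cite{Us}. If $Z$ is spin, we choose the gluing so that the two spin structures match~\cite[Proposition~1.2]{Go1}. Conversely, a spin structure on $Z_W$ extends from $W\setminus T_W$ to $W$, because the meridian is null-homologous. It therefore bounds on the meridian, and extends from $Z\setminus T_Z$ to $Z$. So $Z_W$ is spin exactly when $Z$ is.

By Proposition~\ref{p:split}(a), $Z_W\#(\Sp)$ is obtained from $Z\#W$ by surgery on two circles. As $Z$ is simply connected, these are homotopic to the factors of $T_W$. Their framings are spin framings if $Z$ is spin, and are irrelevant by (S3) otherwise. Hence
$$Z_W\#(\Sp)\cong Z\#W^+\ .$$

For (a) it remains to find a torus in $Z_Y$. Take a nearby symplectic product push-off $T'\subset Y$ of $T$. In $\pi_1(Z_Y\setminus T')$ the loop $y_1$ and the meridian of $T$ are trivial, since $Z\setminus T_Z$ is simply connected. So this group is a quotient of $\pi_1(Y\setminus T')$ in which $y_1=1$, and it is trivial by Lemma~\ref{l:Y}(a).

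In the second case $Z_W$ is a knot surgery on $Z$. It is homeomorphic to $Z$ by Freedman's theorem~\cite{F}. By Fintushel and Stern~\cite{FS,FS2}, its Seiberg--Witten series is that of $Z$ multiplied by the Alexander polynomial $\Delta_K(\tau^2)$, where $\tau$ corresponds to the primitive class $[T_Z]$. The series of $Z$ is nonzero by Taubes~\cite{Ta}. If $K$ has genus $g$, it follows that $Z_W$ has two basic classes differing by $k[T_Z]$ with $k\geq 4g$. Letting $g\to\infty$ proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The manifolds $X$ and $X'$ are admissible by Theorem~\ref{t:baykur}, and dissolve after one stabilization by Proposition~\ref{p:X}. Apply Proposition~\ref{p:sum}(a) to each of them $(l-3)/2$ times. This gives admissible manifolds with $b_2^+=b_2^-=l$, one spin and one not, whose stabilizations are as claimed. Their homeomorphism types are given by~\cite{F}. Proposition~\ref{p:sum}(b) provides the infinite families, which are distinguished by $\rho$.
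\end{proof}

The same argument settles the spin geography in nonpositive signature. Put $\chi=\frac14(e+\sigma)$ and $c_1^2=2e+3\sigma$. A simply connected spin symplectic four-manifold with $\sigma\leq0$ satisfies
\begin{equation}\label{region}
\chi\geq1\ ,\qquad 0\leq c_1^2\leq 8\chi\ ,\qquad c_1^2\equiv 8\chi\pmod{16}\ ,
\end{equation}
compare~\cite{HKW}, and these two numbers determine it up to homeomorphism.

\begin{thm}\label{t:geo}
Every lattice point $(\chi,c_1^2)\neq(1,8)$ satisfying~\eqref{region} is realized by infinitely many pairwise non-diffeomorphic simply connected spin symplectic manifolds which dissolve after one stabilization.
\end{thm}
\begin{proof}
Write $c_1^2=8k$ and $\chi=k+2n$ with $k,n\geq0$. If $n=0$, then $k\geq2$, and we use Theorem~\ref{t:main} with $l=2k-1$. If $n\geq1$, we start from the elliptic surface $E(2n)$. It is admissible and spin, has invariants $(2n,0)$, and dissolves after one stabilization~\cite{Ma,Go}. Each application of Proposition~\ref{p:sum}(a) adds $(1,8)$ to the invariants. We apply it $k$ times, and then use Proposition~\ref{p:sum}(b).
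\end{proof}

\begin{rem}
The point $(1,8)$ is that of $\Sp$. We do not know whether it is realized by any exotic symplectic manifold; see~\cite{B3} for the failure of some recent candidates. For positive signature we add nothing to~\cite{HKW}.
\end{rem}

\begin{rem}
In the proof of Proposition~\ref{p:X}, the delicate fundamental group calculation of~\cite{B} is needed only to know that the initial surgery on a circle is a stabilization. The manifold $X+y_1$ is standard for every choice of signs in the eight Luttinger surgeries, whether or not $X$ is simply connected.
\end{rem}

\section{Positive scalar curvature on universal coverings}\label{s:pos}

The counterexamples to Conjecture~\ref{conj} in~\cite{HKW} are connected sums of a symplectic manifold with a rational homology sphere $N$. By Kotschick, Morgan and Taubes~\cite{KMT} the Seiberg--Witten invariants survive this sum, whereas the universal covering of $N$ supplies a copy of $\Sp$. Sums of this kind were used earlier by Ue~\cite{Ue} to construct exotic group actions. We follow the same plan, using the manifolds of Theorem~\ref{t:main} and a larger supply of rational homology spheres.

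\begin{thm}\label{t:psc}
Let $G$ be a finite group of order $d>1$ such that one of the following holds.
\begin{itemize}
\item[(a)] $G=H\times\Z/n$, where $n\geq1$ and $H\subset SO(4)$ acts freely on $S^3$.
\item[(b)] $G$ has a presentation with equally many generators and relators, in which one relator is a power $r^n$ of a word $r$ that is nontrivial in $G$.
\end{itemize}
Then for every odd $l\geq3$ there are infinitely many homeomorphic, pairwise non-diffeomorphic closed spin four-manifolds with fundamental group $G$ and $b_2=2l$, none of which has a metric of positive scalar curvature. Their universal coverings are all diffeomorphic, and do have such a metric. In case \textup{(a)} the universal covering is $(d(l+1)-1)(\Sp)$. There are also non-spin examples with the same groups and Betti numbers.
\end{thm}

The group $\Z/3\times\Z/3$ satisfies (a). The non-abelian group of order $21$ satisfies (b), as it has the presentation $\langle a,b\mid b^3,\ bab^{-1}a^{-2}\rangle$. So Conjecture~\ref{conj} fails in dimension four for both groups.

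\begin{proof}
We first construct a spin manifold $N$ with $\pi_1(N)=G$ and Euler characteristic $2$, whose universal covering $\tilde N$ has positive scalar curvature and has $\Sp$ as a connected summand. Such an $N$ is a rational homology sphere. All surgeries use spin framings.

In case (a), let $N$ be obtained from $S^1\times(S^3/H)$ by surgery on a circle representing $n$ times the first factor. Then $\tilde N$ is obtained from $S^1\times S^3$ by surgery on $d$ circles, each generating the fundamental group. By (S1) and (S2), $\tilde N\cong(d-1)(\Sp)$.

In case (b), suppose there are $k$ generators. Let $N$ be obtained from $k(S^1\times S^3)$ by surgery on circles representing the $k$ relators. Then $\tilde N$ is obtained from the corresponding $G$-covering by surgery on the lifts of these circles. The lifts of the circle $r^n$ are indexed by their initial points, that is, by the elements of $G$. The lifts starting at $1$ and at $r$ are distinct and freely homotopic. One of them is therefore null-homotopic after surgery on the other, and $\tilde N$ has a summand $\Sp$.

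In both cases $\tilde N$ has positive scalar curvature, because this property is preserved by connected sums and by surgeries on circles in dimension four~\cite{GL,SY}.

Now let $M_i=X_i\#N$, with $X_i$ as in the proof of Theorem~\ref{t:main}. These manifolds are spin and pairwise homeomorphic. By~\cite{KMT}, for all $\operatorname{Spin}^c$-structures $\mathfrak s$ on $X_i$ and $\mathfrak t$ on $N$, the Seiberg--Witten invariant of $\mathfrak s\#\mathfrak t$ equals that of $\mathfrak s$ up to sign. So $M_i$ has nonzero invariants, and since $b_2^+>1$ it has no metric of positive scalar curvature~\cite{Wi}. Moreover $\rho(M_i)=\rho(X_i)$, so infinitely many of the $M_i$ are pairwise non-diffeomorphic.

The universal covering of $M_i$ is $d\,X_i\#\tilde N$. Using the summand $\Sp$ of $\tilde N$ for each copy of $X_i$ in turn, we find
$$
\tilde M_i\cong dl(\Sp)\,\#\,\tilde N\ .
$$
This is independent of $i$ and has positive scalar curvature. For non-spin examples, use $X_i'$ in place of $X_i$.
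\end{proof}

In case (a) we obtain infinitely many smoothly inequivalent free actions of $G$ on $(4d-1)(\Sp)$, none of which preserves a metric of positive scalar curvature. For instance, there are such actions of $\Z/2$ on $7(\Sp)$ and of $\Z/3$ on $11(\Sp)$.

\begin{rem}
Consider a spin four-manifold with finite fundamental group whose universal covering has positive scalar curvature. Its signature vanishes by the Lichnerowicz theorem. If its Seiberg--Witten invariants are nonzero, then $b_2^+$ is odd. Thus $b_2=2$ is the only value below $6$ that these invariants could detect.
\end{rem}

\begin{rem}
We do not know whether Theorem~\ref{t:psc} holds for all nontrivial finite groups. The construction cannot give $G=(\Z/p)^4$ for a prime $p$. A rational homology four-sphere $N$ with this group would have $\dim H_2(N;\Z/p)=8$, and this space would have to surject onto $H_2(G;\Z/p)$, which has dimension $10$.
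\end{rem}

\end{document}
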